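\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\A}{\mathcal A}
\newcommand{\Js}{J_{\mathrm{sing}}}
\setlist[enumerate]{label=(\roman*)}

\title{Singular Symplectic Reduction in Infinite Dimensions\\ without Darboux Charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the local structure of singular symplectic quotients of weakly symplectic Fr\'echet manifolds in a setting where the Darboux theorem fails. Suppose that, on the symplectic normal space at a point, the symplectic form is tamed by a linear complex structure and is Lipschitz continuous as a family of bounded forms for the associated weak norm. We show that an equivariant homeomorphism then carries the singular part of the momentum map into its quadratic part. Consequently, the reduced space is locally homeomorphic to a linear symplectic quotient, it is stratified by the components of its orbit type manifolds, and each of its components has an open dense stratum. This strengthens the Singular Reduction Theorem of Diez and Rudolph, in which the stratification requires a Darboux chart and an approximation property. Counterexamples show that the Lipschitz condition cannot be dropped and that the homeomorphism cannot be made smooth.
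\end{abstract}

\tableofcontents

\section{Introduction}

For a free and proper Hamiltonian action, the quotient of a momentum level set is a symplectic manifold \cite{Mey,MW}. When the action is not free, the level set has quadratic singularities, as discovered by Arms, Marsden and Moncrief \cite{AMM}. Sjamaar and Lerman \cite{SL} proved that the quotient is then a stratified space; see \cite{BL} for non-compact groups. The core of their theorem is local: near each of its points, the quotient looks like the symplectic quotient of a linear representation of the stabilizer. This is deduced from the Marle--Guillemin--Sternberg (MGS) normal form \cite{Marle,GS}, and hence from the Darboux theorem.

Diez and Rudolph \cite{DR}, building on \cite{Diez,DRs,DRn}, extended much of this theory to weakly symplectic manifolds. Near a point with compact stabilizer $H$, they reduce the momentum map to a map $\Js$ on a symplectic normal space $E$. This map is a momentum map for a closed $2$-form $\bar\omega$ and the linear action of $H$. Their Singular Reduction Theorem shows that the orbit type pieces of the quotient are symplectic manifolds. It describes how the pieces fit together only under two further hypotheses: $\bar\omega$ has to be constant, and a certain approximation property has to hold. The first hypothesis asks for an equivariant Darboux chart. Darboux charts exist on strongly symplectic Banach manifolds \cite{Wei,Smith} and under the conditions of Bambusi \cite{Bam}, but not in general \cite{Mar}.

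An attempt to obtain the local model without such a chart meets three obstacles.
\begin{enumerate}[label=\arabic*.]
\item Moser's vector field \cite{Mos} need not exist, because $\bar\omega$ is only weakly non-degenerate.
\item Vector fields on a Fr\'echet space need not have flows. Even the complexified action of $H$ may fail to exist, because infinitely many weights can occur. This is typical for stabilizers in diffeomorphism groups.
\item The isotopy lemmas of stratification theory use local compactness and local finiteness, and neither is available.
\end{enumerate}

We show that the local model nevertheless survives. Call a normal form \emph{controlled} if $E$ has a continuous invariant complex structure $I$ such that $\|v\|^2=\bar\omega_0(v,Iv)$ defines a norm, $\bar\omega_0$ is bounded for this norm, and
\[
 |(\bar\omega_x-\bar\omega_y)(u,v)|\le p(x-y)\,\|u\|\,\|v\|
\]
holds near $0$ for some continuous seminorm $p$. In applications, $\|\cdot\|$ is an $L^2$-norm and $p$ is a $C^k$-norm. For a controlled normal form we construct an equivariant local homeomorphism $\psi$ of $E$ with
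\[
 \langle \Js(\psi(x)),\xi\rangle=\tfrac12\,\bar\omega_0(x,\xi x),\qquad \xi\in\h,
\]
see Theorem~\ref{thm:normal}. The compact Lie group $H$ and the Fr\'echet space $E$ are arbitrary. If $E$ is nuclear or a Hilbert space, then $\psi$ is a diffeomorphism on each orbit type. This yields Theorem~\ref{thm:main}: the reduced space is locally a linear symplectic quotient, and it is stratified, with no approximation property assumed. To our knowledge, a local model of this kind has not been obtained before in a setting where Darboux charts fail to exist.

Our proof applies Moser's deformation method to the momentum map alone, which imposes only finitely many linear conditions at each point. We solve them by vector fields $x\mapsto A(x)x$, where $A(x)$ is a uniformly bounded element of the group algebra of $H$. The trajectories of such a field stay in compact sets. The uniform bound comes from an isoperimetric inequality for orbits, and the passage between strata is handled by induction on the dimension of the stabilizer.

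Several ingredients are borrowed. Moving in the directions $I\xi x$ goes back to \cite{KN,AMM}. The isoperimetric inequality is a variant of the one for loops in the theory of pseudoholomorphic curves \cite[Section~4.4]{MS}. Our condition at the strata is modeled on the vector fields of Kuo \cite{Kuo} and Verdier \cite{Ver}. For real-valued functions of finite Morse index on normed spaces, Morse lemmas with a homeomorphism are due to Duc, Hung and Khai \cite{DHK}; see also Lu \cite{Lu}.

Section~\ref{sec:recall} recalls what we need from \cite{DR}, and Section~\ref{sec:fa} provides two tools from functional analysis. The normal form is constructed in Section~\ref{sec:normal} and applied to reduction in Section~\ref{sec:red}. In Section~\ref{sec:ex} we derive our hypothesis from elliptic-type estimates and give two counterexamples. The first shows that the local model is false under the hypotheses of \cite{DR} alone. The second is a controlled normal form for which no smooth local model, and in particular no equivariant Darboux chart, exists.

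\section{Symplectic reduction in infinite dimensions}\label{sec:recall}

Let $(M,\omega)$ be a weakly symplectic Fr\'echet manifold with a symplectic action of a Lie group $G$ and an equivariant, possibly group-valued, momentum map $J$. Fix a value $\mu$ whose stabilizer $G_\mu$ is a Lie subgroup acting properly, and put $M_\mu=J^{-1}(\mu)$ and $\check M_\mu=M_\mu/G_\mu$. The subsets of orbit type $(K)$ are denoted by $M_{(K),\mu}$ and $\check M_{(K),\mu}$.

An MGS normal form at $m\in M_\mu$ in the sense of \cite[Section~6.3]{DR} provides the following data, see also \cite[Section~7.1]{DR}. We use nothing else about it.
\begin{enumerate}[label=(N\arabic*)]
\item A smooth linear action of the compact Lie group $H=G_m$ on a Fr\'echet space $E$, called $\ker$ in \cite{DR}, and an invariant open neighborhood $U$ of $0$.
\item A closed invariant $2$-form $\bar\omega$ on $U$ with $\bar\omega_0$ weakly non-degenerate, and a smooth equivariant map $\Js:U\to\h^*$ with $\Js(0)=0$ and $d\langle\Js,\xi\rangle_x(w)=\bar\omega_x(w,\xi x)$.
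\item A $G_\mu$-equivariant embedding $G_\mu\times_HU\to M$ that sends $[e,0]$ to $m$ and maps $G_\mu\times_H\Js^{-1}(0)$ onto an open subset of $M_\mu$.
\end{enumerate}
We write $f_\xi=\langle f,\xi\rangle$ for the components of an $\h^*$-valued map $f$. The quadratic momentum map $Q:E\to\h^*$ and its zero cone are
\[
 Q_\xi(x)=\tfrac12\bar\omega_0(x,\xi x),\qquad Z=Q^{-1}(0).
\]
The normal form is \emph{strong} if $\bar\omega$ is constant and $\Js=Q$. A strong normal form has the \emph{approximation property} if every orbit type $(K)\le(H)$ of $M_\mu$ occurs in $Z$.

\begin{thm}[Diez and Rudolph {\cite[Section~7.1]{DR}}]\label{thm:DR}
Suppose that, for each $m\in M_\mu$, the space $\mathfrak g\,m$ equals its double symplectic orthogonal and $J$ has an MGS normal form at $m$. Then each $M_{(K),\mu}$ is a submanifold of $M$, its quotient $\check M_{(K),\mu}$ is a manifold for which the projection is a submersion, and $\omega$ descends to a symplectic form on this quotient. If all the normal forms are strong and have the approximation property, then these pieces stratify $M_\mu$ and $\check M_\mu$.
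\end{thm}

The notion of a stratification is recalled in Appendix~\ref{sec:app}.

\section{Functional analysis of compact group actions}\label{sec:fa}

In this section, a compact Lie group $H$ acts smoothly and linearly on a Fr\'echet space $E$. We are given a continuous equivariant complex structure $I$, and a continuous real inner product $\langle\cdot,\cdot\rangle$ that is invariant under $H$ and $I$. The space $E$ need not be complete for the associated norm $\|\cdot\|$. Norms of operators and of multilinear forms always refer to $\|\cdot\|$.

For the Lie algebra $\kk$ of a closed subgroup $K$, let $\Pi_\kk$ be the average over the identity component of $K$. It projects onto the space $E^\kk$ of vectors annihilated by $\kk$.

Let $\Delta$ be the Casimir operator of an invariant inner product on $\h$, and let $c_\rho\ge0$ be its eigenvalue in the irreducible representation $\rho$. Let $P_n$ be the projection onto the sum of the isotypic components with $0<c_\rho\le n$. It is symmetric for every continuous invariant bilinear form, and $P_nx\to x-\Pi_\h x$ in norm. Put
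\[
 \A_n=\operatorname{span}_\C\{hP_n: h\in H\},\qquad \A=\bigcup_n\A_n .
\]
Then $\A_n$ is the direct sum of the full matrix algebras of the finitely many $\rho$ that occur in $P_nE$. The norm of $A\in\A_n$ is the largest norm of its blocks $A_\rho$, and $\xi P_n\in\A_n$ for $\xi\in\h$. Every $A\in\A$ satisfies $A\Pi_\h=0$.

Call a continuous $H$-invariant norm $q\ge\|\cdot\|$ \emph{solid} if $q(Ax)\le\|A\|\,q(x)$ for all $A\in\A$ and $x\in E$.

\begin{lemma}\label{lem:solid}
\begin{enumerate}
\item If $\mathcal C\subseteq E$ is compact, then $\{Ax: x\in \mathcal C,\ A\in\A,\ \|A\|\le1\}$ is relatively compact.
\item Every continuous seminorm on $E$ is dominated by a solid norm.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d=\dim H$ and $L=(1+\Delta)^d$. Given $A\in\A$, let $f$ be the trigonometric polynomial on $H$ with Fourier coefficients $\int f(h)\rho(h)\,dh=(1+c_\rho)^{-d}A_\rho$. Then $Ax=\int f(h)\,hLx\,dh$. By Plancherel's theorem,
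\[
 \|f\|_{L^1}^2\le\|f\|_{L^2}^2\le\|A\|^2\sum_\rho(\dim\rho)^2(1+c_\rho)^{-2d}.
\]
The sum is finite, because $(1+\Delta)^{-d}$ is a Hilbert--Schmidt operator on $L^2(H)$. So, for $\|A\|\le1$, the vector $Ax$ lies in a fixed multiple of the closed absolutely convex hull of the orbit $HLx$, taken over $\C$. In a Fr\'echet space this hull of a compact set is compact, which proves (i).

The same formula shows that, for every continuous invariant seminorm $q_0\ge\|\cdot\|$, the norm
\[
 q(x)=\max\Bigl\{q_0(x),\ \sup_{\|A\|\le1}q_0(Ax)\Bigr\}
\]
is finite and continuous. It is solid, because $\A$ is a normed algebra and $\A h=\A$ for $h\in H$.
\end{proof}

For $\xi\in\h$, let $|\xi|$ be the absolute value of the skew-adjoint operator defined by $\xi$ on the Hilbert completion of $E$, and put
\[
 e_\xi(x)=\langle|\xi|x,x\rangle .
\]
This non-negative quadratic form is at most $\|\xi x\|\,\|x\|$, so it is continuous on $E$. It vanishes exactly on $\ker\xi$. It will play the role of the area spanned by the orbit of $\xi$.

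\begin{lemma}[Isoperimetric inequality]\label{lem:iso}
Let $\xi\in\h$ and let $\mathbb T$ be the closure of $\exp(\R\xi)$. Let $S$ be a convex, $\mathbb T$-invariant, relatively open subset of a closed affine subspace of $E$. Suppose that a smooth function $f:S\to\R$ vanishes on $S\cap\ker\xi$ and satisfies $\|df_x\|\le c\,\|\xi x\|$. Then $|f(x)|\le\frac c2\,e_\xi(x)$ on $S$.
\end{lemma}
\begin{proof}
The Fej\'er means of $x$ over the torus $\mathbb T$ lie in the affine subspace and converge to $x$. We may therefore assume that $\mathbb Tx$ spans a finite-dimensional space. The curve
\[
 x(\tau)=e^{-\tau|\xi|}x=\frac1\pi\int_\R\frac{\tau}{\tau^2+s^2}\,e^{s\xi}x\,ds,\qquad \tau>0,
\]
stays in the convex hull of $\mathbb Tx$, which is a compact subset of $S$. It runs from $x$ to a point of $\ker\xi$, and $\|\dot x(\tau)\|=\|\xi x(\tau)\|$. Hence
\[
 |f(x)|\le c\int_0^\infty\bigl\||\xi|e^{-\tau|\xi|}x\bigr\|^2d\tau=\frac c2\,e_\xi(x).\qedhere
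\]
\end{proof}

\section{Normal form of a momentum map}\label{sec:normal}

\subsection{Controlled normal forms}

\begin{defn}\label{def:controlled}
An MGS normal form is \emph{controlled} if the following conditions hold.
\begin{enumerate}[label=(C\arabic*)]
\item There is a continuous $H$-equivariant complex structure $I$ on $E$ such that $\|v\|^2:=\bar\omega_0(v,Iv)>0$ for $v\ne0$, and $|\bar\omega_0(u,v)|\le\kappa\|u\|\|v\|$ for some constant $\kappa$.
\item There is a continuous seminorm $p$ on $E$ such that, for $x$ near $0$ and all $u,v,w\in E$,
\[
 |D\bar\omega_x(w)(u,v)|\le p(w)\,\|u\|\,\|v\|.
\]
\end{enumerate}
\end{defn}

Condition (C2) is the infinitesimal form of the Lipschitz condition in the introduction. The norm $\|\cdot\|$ is invariant under $H$ and $I$, so Section~\ref{sec:fa} applies.

\begin{example}
If $E$ is finite-dimensional, or a Hilbert space on which $\bar\omega_0$ is strongly symplectic, then the normal form is controlled. The complex structure comes from the polar decomposition, and (C2) follows from continuity of $D\bar\omega$.

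For a weak example, let $H$ act unitarily on $\C^k$ and by volume-preserving maps on a compact manifold $Y$. Let $\varpi^y$, $y\in Y$, be an equivariant measurable family of closed $2$-forms on the unit ball of $\C^k$. Assume that they are standard at the origin and that each derivative is bounded uniformly in $y$. On $E=C^\infty(Y,\C^k)$, the form
\[
 \bar\omega_x(u,v)=\int_Y\varpi^y_{x(y)}\bigl(u(y),v(y)\bigr)\,dy
\]
satisfies (C1) and (C2) with the $L^2$-norm and a multiple of the supremum norm. Moser's vector field is in general only measurable in $y$, and then it is not tangent to $E$.
\end{example}

For the rest of this section we fix a controlled normal form and write $\omega$ for $\bar\omega$. By Lemma~\ref{lem:solid}, we may assume that $p$ is solid, that $U=\{p<\frac1{12}\}$, and that (C2) holds on $U$. In particular, $\|\omega_x-\omega_0\|\le p(x)$. Put
\[
 R=\Js-Q,\qquad J^t=Q+tR,\qquad \omega^t=\omega_0+t(\omega-\omega_0),\qquad W=U\times(-2,2).
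\]
Points of $W$ are written $z=(x,t)$. For $B\in\A$, define $\Phi_z(B)=dJ^t_x(Bx)\in\h^*$, so that
\[
 \Phi_z(B)(\xi)=\omega^t_x(Bx,\xi x).
\]
The function $J^t$ is constant along the trajectories of a time-dependent vector field $A(z)x$ if
\begin{equation}\label{eq:moser}
 \Phi_z(A(z))+R(x)=0 .
\end{equation}
By symmetry of the second derivative of $J^t_\zeta$, the function $x\mapsto\Phi_z(B)(\zeta)$ has the differential
\begin{equation}\label{eq:diff}
 w\mapsto D\omega^t_x(Bx)(w,\zeta x)+\omega^t_x(w,\zeta Bx)+\omega^t_x(Bw,\zeta x).
\end{equation}

Our test operators are
\[
 \sigma_{\xi,n}=\operatorname{sgn}(-I\xi P_n)\in\A_n .
\]
They have norm at most $1$, commute with $\xi$, and vanish on $\ker\xi$.

\begin{lemma}\label{lem:est}
Let $z\in W$ and $\xi\in\h$, and let $B\in\A$ commute with $\xi$. Then
\begin{enumerate}
\item $|R_\xi(x)|\le\frac12\,p(x)\,e_\xi(x)$,
\item $|\Phi_z(B)(\xi)|\le(\kappa+\frac14)\|B\|\,e_\xi(x)$,
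\item $\limsup_n\Phi_z(\sigma_{\xi,n})(\xi)\ge\frac34\,e_\xi(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\|dR_\xi\|\le p(x)\|\xi x\|$ and $R(0)=0$. So $R_\xi$ vanishes on the convex set $U\cap\ker\xi$. Lemma~\ref{lem:iso}, applied on the balls $\{p<r\}$ with $r\downarrow p(x)$, gives (i).

The functions $dQ_\xi(Bx)$ and $dR_\xi(Bx)$ also vanish on $\ker\xi$. By \eqref{eq:diff} and $\xi Bx=B\xi x$, their differentials have norm at most $2\kappa\|B\|\|\xi x\|$ and $3p(x)\|B\|\|\xi x\|$, respectively. Since $|t|<2$ and $p<\frac1{12}$, Lemma~\ref{lem:iso} yields
\[
 |dQ_\xi(Bx)|\le\kappa\|B\|\,e_\xi(x),\qquad |t\,dR_\xi(Bx)|\le\tfrac14\|B\|\,e_\xi(x).
\]
This proves (ii).

On $P_nE$ we have $\xi=I\sigma_{\xi,n}|\xi|$. There $|\xi|^{1/2}$ is a real polynomial in $\xi^2$, hence symmetric for $\omega_0$. With $v=\sigma_{\xi,n}|\xi|^{1/2}P_nx$, it follows that
\[
 dQ_\xi(\sigma_{\xi,n}x)=\omega_0(v,Iv)=e_\xi(P_nx)\longrightarrow e_\xi(x).
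\]
Together with the bound on $t\,dR_\xi$, this proves (iii).
\end{proof}

We will use these estimates through the separation theorem in finite dimensions, in the following form.
\begin{enumerate}[label=(S)]
\item Let $\mathfrak l\subseteq\kk\subseteq\h$ be subspaces. Let $g\in\kk^*$ and the elements of a non-empty convex set $\mathcal C\subseteq\kk^*$ vanish on $\mathfrak l$. If $g(\xi)<\sup_{\nu\in\mathcal C}\nu(\xi)$ for all $\xi\in\kk\setminus\mathfrak l$, then $g\in\mathcal C$.
\end{enumerate}

\subsection{Admissible vector fields}

We say that $E$ is \emph{smoothly paracompact} if every open cover of an open subset of $E\times\R$ has a subordinate smooth partition of unity. This holds for nuclear Fr\'echet spaces, Hilbert spaces and $c_0$, see \cite[Section~16]{KM}. In this case, a map into a finite-dimensional space is called \emph{regular} if it is smooth. For all other $E$, \emph{regular} means that near each point the map is Lipschitz for some continuous seminorm. Smooth maps have this Lipschitz property. Invariant regular partitions of unity always exist by Lemma~\ref{lem:pu}.

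For $O\subseteq W$ open, the set $O_\kk=\{z\in O:\h_x=\kk\}$ of points with stabilizer algebra $\kk$ is open in $E^\kk\times\R$.

\begin{defn}
Let $O\subseteq W$ be open and invariant. A solution $A:O\to\A$ of \eqref{eq:moser} with $A(hz)=hA(z)h^{-1}$ is \emph{admissible} if the following holds for $X(z)=A(z)x$ and every stabilizer algebra $\kk$.
\begin{enumerate}[label=(A\arabic*)]
\item The map $X:O\to E$ is continuous.
\item The restriction of $A$ to $O_\kk$ is locally a regular map into one of the spaces $\A_n$.
\item Each point of $O_\kk$ has a neighborhood in $O$ on which $\|(1-\Pi_\kk)X(z)\|\le C\|(1-\Pi_\kk)x\|$ for some constant $C$.
\end{enumerate}
\end{defn}

The map $A$ itself need not be continuous. Admissibility is preserved under gluing by an invariant regular partition of unity. The following local existence result is the main step. Its bound does not deteriorate when the base point approaches a smaller stratum.

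\begin{prop}\label{prop:local}
Put $b=3\kappa+9$. Let $z_0=(x_0,t_0)\in W$ and $K=H_{x_0}$. Suppose that $A_0\in\A$ commutes with $K$ and solves \eqref{eq:moser} at $z_0$, and let $a>\max\{\|A_0\|,p(x_0)\}$. Then there is an admissible $A$ on an invariant open neighborhood of $z_0$ with $A(z_0)=A_0$ and $\|A\|\le b^{\dim K}a$.
\end{prop}
\begin{proof}
We use induction on $\dim K$. Let $\kk$ be the Lie algebra of $K$, let $\m$ be a $K$-invariant complement in $\h$, and put $\Pi=\Pi_\kk$. Constants called $C$ may depend on $z_0$, $A_0$ and $a$. They do not depend on the variables $z$, $\xi$, $n$ and $B$ below.

\emph{Step 1: an adapted slice.}
Choose $n_0$ with $\|P_{n_0}\eta x_0\|^2\ge\frac12\|\eta x_0\|^2$ for all $\eta\in\m$, and put $T_\eta=-I\eta P_{n_0}$. Since $\|\omega^t_x-\omega_0\|\le\frac16$, we have
\begin{equation}\label{eq:pos}
 \Phi_{z_0}(T_\eta)(\eta)\ge\|P_{n_0}\eta x_0\|^2-\tfrac16\|\eta x_0\|^2>0\qquad\text{for }0\ne\eta\in\m .
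\end{equation}
Hence
\[
 E'=\{w\in E:\ \omega^{t_0}_{x_0}(T_\eta x_0,w)=0\text{ for all }\eta\in\m\}
\]
is a $K$-invariant complement of $\m x_0$. Let $S\subseteq x_0+E'$ be a slice as in Lemma~\ref{lem:slice}. Let $\hat S\subseteq W$ be the product of $S$ with an open interval around $t_0$, and put $O=H\hat S$. We will shrink $\hat S$ finitely often, keeping $S$ convex and $K$-invariant.

By \eqref{eq:pos}, for $z\in\hat S$ and $\nu\in\h^*$ there is a unique $\eta\in\m$ with $\Phi_z(T_\eta)|_\m=\nu|_\m$. Write $\Lambda_z(\nu)=T_\eta$. The map $\Lambda$ is smooth, $K$-equivariant and linear in $\nu$. For $B\in\A$, define
\[
 A^0(z)=A_0-\Lambda_z\bigl(\Phi_z(A_0)+R(x)\bigr),\qquad B^z=B-\Lambda_z\bigl(\Phi_z(B)\bigr).
\]
Then $g_z:=\Phi_z(A^0(z))+R(x)$ and $\Phi_z(B^z)$ vanish on $\m$. As $A^0(z_0)=A_0$, we may assume that $\|A^0(z)\|\le a$ and $p(x)<a$ on $\hat S$.

\emph{Step 2: the corrections barely affect the equations along $\kk$.}
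Let $\xi\in\kk$, and let $\nu(z)$ be either $\Phi_z(A_0)+R(x)$ or $\Phi_z(\sigma_{\xi,n})$. Put $\theta=\min\{a,\frac14\}$. We claim that, after shrinking $\hat S$ independently of $\xi$ and $n$,
\begin{equation}\label{eq:corr}
 \bigl|\Phi_z\bigl(\Lambda_z(\nu(z))\bigr)(\xi)\bigr|\le\theta\,e_\xi(x)\qquad\text{for }z\in\hat S .
\end{equation}
Choose a basis $\zeta_j$ of $\m$, put $T_j=T_{\zeta_j}$, and write $\Lambda_z(\nu(z))=\sum_j\eta^j(z)T_j$. For fixed $t$, consider the following $1$-forms on $S$:
\[
 \alpha_j=\omega^t_x(T_jx,\cdot)|_{E'},\qquad \beta=\sum_j\eta^j\alpha_j .
\]
We have four estimates.
\begin{itemize}
\item $\|\alpha_j\|\to0$ as $z\to z_0$. Indeed, $\alpha_j$ vanishes at $z_0$ by the choice of $E'$, and $z\mapsto\omega^t_x$ is norm continuous by (C2).
\item $\|d\alpha_j\|\le C$. Since $\omega^t$ is closed, $d\alpha_j$ is the restriction of the Lie derivative
\[
 D\omega^t_x(T_jx)(\cdot,\cdot)+\omega^t_x(T_j\cdot,\cdot)+\omega^t_x(\cdot,T_j\cdot).
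\]
\item $\eta^j(z)\to0$ as $z\to z_0$, uniformly in $\xi$ and $n$. For the first choice of $\nu$, this holds because $\nu(z_0)=0$. For the second, $\sigma_{\xi,n}x_0=0$ gives $|\nu(z)|\le C\|x-x_0\|$.
\item $\|d\eta^j\|\le C$, where $d$ is taken in $x$. Indeed, Lemma~\ref{lem:solid}(ii) gives $\|\zeta_iBx\|\le C\|B\|$ near $x_0$. So, by \eqref{eq:diff}, the function $x\mapsto\Phi_z(B)(\zeta_i)$ and its differential are bounded by $C\|B\|$. The function $R_{\zeta_i}$ and its differential are bounded as well. Now apply Cramer's rule to the linear system defining the $\eta^j$.
\end{itemize}
Therefore $d\beta=\sum_j(d\eta^j\wedge\alpha_j+\eta^jd\alpha_j)$ has norm at most $2\theta$ once $\hat S$ is small.

Both $A_0$ and $\sigma_{\xi,n}$ commute with $\xi$, so $\beta$ is invariant under $\exp(\R\xi)$. By Cartan's formula, the function $f(x)=\beta_x(\xi x)$ satisfies $df=-d\beta(\xi x,\cdot)$. It vanishes on $\ker\xi$, and $|f|$ is the left-hand side of \eqref{eq:corr}. Lemma~\ref{lem:iso} proves the claim.

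\emph{Step 3: solving at one point of the slice.}
Let $\mathcal B=\{B\in\A:\|B\|\le1,\ B\Pi=0\}$. This convex set is invariant under conjugation by $K$, and it contains $\sigma_{\xi,n}$ for $\xi\in\kk$. For $z\in\hat S$ and $\xi\in\kk$, Lemma~\ref{lem:est} and \eqref{eq:corr} give
\begin{equation}\label{eq:two}
 |g_z(\xi)|\le(\kappa+2)\,a\,e_\xi(x),\qquad \sup_{B\in\mathcal B}\Phi_z(B^z)(\xi)\ge\tfrac12\,e_\xi(x).
\end{equation}
Put $\varrho(z)=\|x-\Pi x\|$. Where $\varrho(z)=0$, the first inequality shows that $A^0(z)$ solves \eqref{eq:moser}.

Now let $\varrho(z)>0$. Then $H_x\subseteq K$ has smaller dimension than $K$. By \eqref{eq:two} and (S) with $\mathfrak l=\h_x$, there is $B\in3(\kappa+2)a\,\mathcal B$ such that $\Phi_z(B^z)=-g_z$ on $\kk$, and hence on $\h$. After averaging, $B$ commutes with $H_x$. So
\[
 A^1_z=A^0(z)+B^z
\]
commutes with $H_x$ and solves \eqref{eq:moser} at $z$. Since $B\Pi=0$, we have
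\[
 \|Bx\|\le C\varrho(z),\qquad \|B^z-B\|\le C\varrho(z).
\]
Shrink $\hat S$ so that the last bound is at most $a$. Then there is $C_1>0$, independent of $z$, with
\begin{equation}\label{eq:point}
 \|A^1_z\|\le(3\kappa+8)a<ba,\qquad \|A^1_zx-A^0(z)x\|<C_1\varrho(z).
\end{equation}

\emph{Step 4: gluing.}
Extend $A^0$ equivariantly and $\varrho$ invariantly to $O\cong H\times_K\hat S$. Then $A^0$ is a smooth map into some $\A_n$. Put $X^0(z)=A^0(z)x$ and $O'=\{\varrho>0\}$. The set $O'$ is empty if $\dim K=0$.

For $z\in O'\cap\hat S$, apply the induction hypothesis to $z$, $A^1_z$ and $ba$. It gives an admissible map near the orbit of $z$ that is bounded by $b^{\dim K}a$ and equals $A^1_z$ at $z$. By (A1) and \eqref{eq:point}, its vector field $X$ satisfies
\begin{equation}\label{eq:close}
 \|X-X^0\|\le C_1\varrho
\end{equation}
on a smaller invariant neighborhood contained in $O'$. Glue these maps by an invariant regular partition of unity on $O'$, and put $A=A^0$ on $O\setminus O'$. The result solves \eqref{eq:moser}, has the required value and bound, and satisfies \eqref{eq:close} on all of $O$.

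The map $A$ is admissible on $O'$. It satisfies (A2) on $O$, because $O\setminus O'$ consists exactly of the points whose stabilizer has dimension $\dim K$. It remains to check (A1) and (A3) at a point $z_1\in\hat S$ with $\varrho(z_1)=0$.

If $z_i\to z_1$, then $X(z_i)\to X(z_1)$ for $\|\cdot\|$ by \eqref{eq:close}. The sequence is relatively compact in $E$ by Lemma~\ref{lem:solid}(i). So it converges in $E$, which is (A1).

By Lemma~\ref{lem:slice} and the bound on $d\eta^j$, both $X^0$ and $\varrho$ are Lipschitz in $x$ for $\|\cdot\|$ near $z_1$, uniformly in $t$. For $z$ near $z_1$, the point $\bar z=(\Pi x,t)$ satisfies $\varrho(\bar z)=0$, and $X^0(\bar z)\in E^\kk$ by equivariance. Hence
\[
 \|(1-\Pi)X(z)\|\le\|X(z)-X^0(\bar z)\|\le C_1\varrho(z)+\|X^0(z)-X^0(\bar z)\|\le C\|x-\Pi x\|,
\]
which is (A3).
\end{proof}

\begin{prop}\label{prop:global}
There is an admissible $A$ on $W$ that vanishes on $W_\h$ and satisfies $\|A(z)\|\le c\,p(x)$, where $c=4b^{\dim H}$.
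\end{prop}
\begin{proof}
Let $z_0\in W\setminus W_\h$. By Lemma~\ref{lem:est}(i) and (iii) and by (S), equation \eqref{eq:moser} has a solution $A_0$ at $z_0$ with $\|A_0\|\le p(x_0)$. After averaging, $A_0$ commutes with $H_{x_0}$. Apply Proposition~\ref{prop:local} with $a=2p(x_0)$, and shrink the neighborhood so that $p>\frac12p(x_0)$ on it. Glue these local solutions on $W\setminus W_\h$, and put $A=0$ on $W_\h$, where $R$ vanishes. Since $A\Pi_\h=0$, we have $q(X(z))\le c\,p(x)\,q(x-\Pi_\h x)$ for every solid norm $q$. This gives (A1) and (A3) along $W_\h$.
\end{proof}

\subsection{The topological normal form}

\begin{thm}[Topological normal form]\label{thm:normal}
For every controlled MGS normal form, there are invariant open neighborhoods $U_0,U_1\subseteq U$ of $0$ and an $H$-equivariant homeomorphism $\psi:U_0\to U_1$ such that
\[
 \Js\circ\psi=Q .
\]
Moreover, $\psi$ has the following properties.
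\begin{enumerate}
\item It fixes $U_0\cap E^\h$ pointwise. For every continuous seminorm $q$, there is a continuous seminorm $q'$ with $q(\psi(x)-x)\le q'(x)^2$.
\item If $E$ is smoothly paracompact, then $\psi$ and $\psi^{-1}$ are smooth on each orbit type submanifold of $E$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $A$ from Proposition~\ref{prop:global}. By a trajectory we mean a $C^1$ solution of $\dot x=X(x,t)$ in $U$.

\emph{Trajectories preserve the stabilizer algebra.} Let $\kk$ be the stabilizer algebra of $x(t_0)$, and put $v=(1-\Pi_\kk)x$. Then $v(t_0)=0$, and $\|\dot v\|\le C\|v\|$ near $t_0$ by (A3). So $v=0$ near $t_0$ by Gronwall's lemma. Since $W_\kk$ is open in $E^\kk\times\R$, the stabilizer algebra is locally constant, and hence constant.

\emph{Local existence and uniqueness.} Near a point of $W_\kk$, the map $A|_{W_\kk}$ takes values in the finite-dimensional algebra $\A_n^\kk$ of those elements of $\A_n$ that commute with $\kk$. The equation
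\begin{equation}\label{eq:ode}
 \dot g=A(gx,t)\,g,\qquad g(t_0)=1,\qquad g\in1+\A_n^\kk,
\end{equation}
has a locally Lipschitz right-hand side, and its solution gives a trajectory $g(t)x$. For a sufficiently large solid norm $q$, condition (A2) gives $q(X(x,t)-X(x',t))\le Cq(x-x')$ locally on $W_\kk$. Trajectories cannot leave $W_\kk$, so they are unique.

\emph{Existence on $[0,1]$.} For each solid norm $q$, a trajectory satisfies
\begin{equation}\label{eq:growth}
 q(\dot x)\le c\,p(x)\,q(x)\le c\,q(x),\qquad q(x(t))\le e^{c|t-t_0|}q(x(t_0)).
\end{equation}
Put $U'=\{p<\frac1{12}e^{-c}\}$. During the time interval $[0,1]$, a trajectory starting in $U'$ at time $0$ or $1$ stays in a ball $\{p\le r\}$ with $r<\frac1{12}$. By \eqref{eq:growth} and completeness of $E$, it has a limit in $U$ at any endpoint of its domain within $[0,1]$. By (A1) and local existence it then continues. So it exists on all of $[0,1]$.

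\emph{Continuous dependence.} Along such a trajectory, $t\mapsto A(x(t),t)$ is a continuous curve in a single $\A_n$. Solving the linear equation $\dot g=A(x(t),t)g$ shows that $x(t)=g(t)x(t_0)$, with $g(t)-1\in\A$ of norm at most $e^c$. Let $x_i\to x$ in $U'$. By Lemma~\ref{lem:solid}(i), the trajectories of all the $x_i$ lie in one compact subset of $U$. They are equicontinuous by \eqref{eq:growth}. By the Arzel\`a--Ascoli theorem and (A1), every subsequence has a further subsequence converging uniformly to a trajectory starting at $x$. That trajectory is unique, so the whole sequence converges to it.

\emph{Conclusion.} Let $\psi$ be the flow from time $0$ to time $1$ on $U_0=\{p<\frac1{12}e^{-2c}\}$. Let $\chi$ be the flow from time $1$ to time $0$ on $U'$. By uniqueness, both are equivariant, and $\psi$ is a homeomorphism onto the open set $U_1=\chi^{-1}(U_0)$ with inverse $\chi$. By \eqref{eq:moser}, $J^t(x(t))$ is constant, so $\Js\circ\psi=Q$.

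Since $A$ vanishes on $W_\h$, the map $\psi$ fixes $U_0\cap E^\h$. Integrating \eqref{eq:growth} gives $q(\psi(x)-x)\le ce^{2c}p(x)q(x)$ for solid $q$, which proves (i).

In case (ii), the finite-dimensional equation \eqref{eq:ode} is smooth in $g$, $t$ and the parameter $x\in E^\kk$. So the flow maps smooth curves in $\{x:\h_x=\kk\}$ to smooth curves. For maps between Fr\'echet spaces this is smoothness \cite[Chapter~I]{KM}. Near a point with stabilizer $K$, the orbit type submanifold is $H\times_KS^K$, where $S^K\subseteq E^\kk$ is the fixed point set in a slice. So (ii) follows by equivariance.
\end{proof}

\begin{remark}
If $Q(v)=0$, then $s\mapsto\psi(sv)$ is a curve in $\Js^{-1}(0)$ with initial velocity $v$, by (i). Conversely, Taylor's formula shows that every such velocity lies in $Z$. So the second-order criterion for linearization stability of \cite{AMM} holds for controlled normal forms.
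\end{remark}

\section{Symplectic reduction}\label{sec:red}

We first study the linear model. We use the following classical fact: for a finite-dimensional symplectic representation $F$ of $H$, the space $Q^{-1}(0)/H$ has an orbit type piece that is open, dense and connected; compare \cite[Section~5]{SL}. Indeed, the Kempf--Ness homeomorphism \cite{KN,Sch} identifies this space with the irreducible affine variety $F/\!/H^\C$, and its orbit type pieces with the Luna strata. The principal Luna stratum is Zariski open \cite{Luna}.

\begin{lemma}\label{lem:principal}
Let $\omega_0$ be an invariant weakly symplectic form on a smooth Fr\'echet representation $E$ of $H$, with zero cone $Z$. For every convex invariant open neighborhood $V$ of $0$, the space $(Z\cap V)/H$ has a dense connected subset of constant orbit type.
\end{lemma}
\begin{proof}
Let $E_{\mathrm{fin}}$ be the dense subspace of vectors whose orbit spans a finite-dimensional space.

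First, $Z\cap E_{\mathrm{fin}}$ is dense in $Z$. Let $x\in Z$ have stabilizer $K$, and let $\m$ be a $K$-invariant complement of $\kk$. On $E^K$, the equation $Q=0$ is equivalent to $Q_\eta=0$ for $\eta\in\m^K$. Averaging shows that $\omega_0$ is non-degenerate on $E^K$ and that $E^K\cap E_{\mathrm{fin}}$ is dense in $E^K$. Since $\eta\mapsto\eta x$ embeds $\m^K$ in $E^K$, the map $dQ_x:E^K\to(\m^K)^*$ is onto. So it is already onto on some finite-dimensional subspace $L\subseteq E^K\cap E_{\mathrm{fin}}$. Choose $x_i\to x$ in $E^K\cap E_{\mathrm{fin}}$. The implicit function theorem \cite{Glo} gives $l_i\to0$ in $L$ with $Q(x_i+l_i)=0$.

Second, every finite-dimensional invariant subspace $F_0$ lies in a finite-dimensional invariant symplectic subspace. Let $F_1$ be an invariant complement to the radical of $\omega_0$ in $F_0$. The equivariant map $E_{\mathrm{fin}}\to F_0^*$ induced by $\omega_0$ is onto. Choose an invariant subspace $F_2$ that it maps isomorphically onto the annihilator of $F_1$. Then $F_0\oplus F_2$ is symplectic.

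So the finite-dimensional invariant symplectic subspaces $F$ form a directed family, and the union of the sets $Z\cap F$ is dense in $Z$. Let $(K_F)$ be the orbit type of the dense piece of $(Z\cap F)/H$. It is the smallest orbit type in $Z\cap F$, so it decreases as $F$ grows. Closed subgroups of $H$ satisfy the descending chain condition, so $(K_F)$ is eventually equal to a fixed $(K)$. For such $F$, the piece of type $(K)$ in $(Z\cap F\cap V)/H$ is dense there. It is also path connected: scale a path in the cone until it lies in $V/H$, and join its ends radially. The directed union of these pieces is the required subset.
\end{proof}

We can now describe the reduced space.

\begin{thm}[Singular reduction without Darboux charts]\label{thm:main}
Let $(M,\omega)$ be a weakly symplectic Fr\'echet $G$-manifold with equivariant momentum map $J$, and let $G_\mu$ be a Lie subgroup acting properly. Suppose that, for each $m\in M_\mu$, the space $\mathfrak g\,m$ equals its double symplectic orthogonal, and $J$ has an MGS normal form at $m$ that is controlled or strong. Write $H$, $E$ and $Z$ for the stabilizer, the normal space and the zero cone at $m$.
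\begin{enumerate}
\item An invariant open neighborhood of $m$ in $M_\mu$ is $G_\mu$-equivariantly homeomorphic to $G_\mu\times_H(Z\cap V)$, where $V$ is a convex invariant open neighborhood of $0$ in $E$. Hence $\check M_\mu$ near $[m]$ is homeomorphic to the linear symplectic quotient $Z/H$ near its vertex. If $E$ is smoothly paracompact or the normal form is strong, these maps are diffeomorphisms on each orbit type piece.
\item The connected components of the symplectic manifolds $\check M_{(K),\mu}$ form a stratification of $\check M_\mu$, and their preimages form a stratification of $M_\mu$.
\item The point $[m]$ lies in the closure of $\check M_{(K),\mu}$ if and only if $Z$ contains a point whose stabilizer is conjugate to $K$ in $G_\mu$.
\item The space $\check M_\mu$ is locally contractible. Each of its connected components contains exactly one open stratum, and this stratum is dense in the component.
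\end{enumerate}
\end{thm}
\begin{proof}
The pieces are symplectic manifolds by Theorem~\ref{thm:DR}. For (i), compose the embedding (N3) with $[g,x]\mapsto[g,\psi(x)]$. Here $\psi$ is given by Theorem~\ref{thm:normal} in the controlled case and is the identity in the strong case. The last assertion of (i) follows from Theorem~\ref{thm:normal}(ii), because the pieces are submanifolds upstairs and the projections are submersions.

Write $E=E^H\oplus E_1$, where $E_1$ is the kernel of the average over $H$. For $y\in E^H$ and $v\in E_1$, we have $Q(y+v)=Q(v)$ and $H_{y+v}=H_v$. We may take $V=V_0+V_1$ with convex invariant open sets $V_0\subseteq E^H$ and $V_1\subseteq E_1$. A compact Lie group is not isomorphic to any of its proper closed subgroups. So the points of the model with the orbit type of $m$ are exactly those of $V_0$. In particular, the pieces are locally closed.

Suppose that $[m]$ lies in the component $\Sigma'$ and in the closure of a different component $\Sigma$. Then $\Sigma$ contains the class of a point $y+v\in Z\cap V$ with $v\neq0$. The set $V_0+(0,1]v$ is connected, lies in $Z\cap V$, and has constant stabilizer. So its image lies in $\Sigma$, and $\overline\Sigma$ contains the neighborhood $V_0$ of $[m]$ in $\Sigma'$. Thus $\Sigma'\cap\overline\Sigma$ is open and closed in $\Sigma'$, which gives $\Sigma'\subseteq\overline\Sigma$. The stabilizers along $\Sigma$ are conjugate to a proper subgroup of $H$, so $\Sigma$ cannot meet $\overline{\Sigma'}$. This is the frontier condition. It lifts to $M_\mu$, because the projection is continuous and open. This proves (ii).

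Part (iii) and local contractibility follow from (i) by scaling in the cone.

By Lemma~\ref{lem:principal}, each model neighborhood $N$ determines a stratum $\Sigma_N$ that is dense in $N$. Being locally closed, $\Sigma_N\cap N$ is then open in $N$. If two model neighborhoods overlap, their strata therefore meet and coincide. So one stratum is dense in a whole connected component of $\check M_\mu$. It is open, and every open stratum in that component meets it. This proves (iv).
\end{proof}

\begin{remark}
In (ii) we pass to connected components, as one does in finite dimensions \cite{SL}. If every cone $Z$ contains all orbit types $(K)\le(H)$ of $M_\mu$, then (iii) shows that the unrefined pieces also form a stratification. So, for Fr\'echet manifolds, Theorem~\ref{thm:main} contains the last assertion of Theorem~\ref{thm:DR} and extends it to controlled normal forms.
\end{remark}

\section{Applications and counterexamples}\label{sec:ex}

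\subsection{Control from a priori estimates}

The normal forms of \cite{DR,DRn} arise as follows. The slice is identified with a neighborhood of $0$ in a Fr\'echet space $E\oplus F$. Let $T$, with values in a space $Y$, be the component of $J$ along the image of its linearization, so that $E=\ker DT_0$. The set $T^{-1}(0)$ is parametrized by $\iota(x)=x+\phi(x)$, where $\phi$ is smooth and $F$-valued, with $\phi(0)=0$ and $D\phi_0=0$. Then $\bar\omega=\iota^*\omega$. The next criterion does not involve the implicitly defined map $\phi$.

\begin{prop}
In this setting, let $|\cdot|$ and $|\cdot|_Y$ be continuous norms on $E\oplus F$ and $Y$. Suppose that there are a continuous seminorm $p$ and a constant $C$ such that, for $x$ near $0$,
\begin{enumerate}
\item $|\omega_0(u,v)|\le C|u||v|$ and $|D\omega_x(w)(u,v)|\le p(w)|u||v|$,
\item $|D^2T_x(w,v)|_Y\le p(w)|v|$, and $|f|\le C|DT_0(f)|_Y$ for all $f\in F$,
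\item $E$ has a continuous equivariant complex structure $I$ with $|Iv|\le C|v|$ and $|v|^2\le C\omega_0(v,Iv)$.
\end{enumerate}
Then the normal form is controlled.
\end{prop}
\begin{proof}
By (i) and (iii), condition (C1) holds, and $\|\cdot\|$ is equivalent to $|\cdot|$ on $E$. By (ii), $|(DT_x-DT_0)(v)|_Y\le p(x)|v|$. Hence $|f|\le2C|DT_x(f)|_Y$ for $f\in F$ and $x$ near $0$. Differentiating $T\circ\iota=0$ gives
\[
 DT(D\phi(v))=-DT(v),\qquad DT(D^2\phi(w,v))=-D^2T(D\iota(w),D\iota(v)).
\]
Since $DT_0$ vanishes on $E$, we obtain near $0$
\[
 |D\phi(v)|\le|v|,\qquad |D^2\phi(w,v)|\le4C\,p(D\iota(w))\,|v|.
\]
By continuity of $D\iota$, the factor $p(D\iota(w))$ is locally dominated by a continuous seminorm of $w$. Now (C2) follows from (i) and the chain rule.
\end{proof}

For a gauge group, the natural choices are the $L^2$-norm for $|\cdot|$, the $H^{-1}$-norm for $|\cdot|_Y$, and a $C^k$-norm for $p$. The second inequality in (ii) is then the usual elliptic estimate.

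\subsection{Limits of the theorem}

Both counterexamples come from one construction. Let $\mathcal V$ be a complex Fr\'echet space. Let $a_y$, for $y$ in an open interval around $0$, be a smooth family of weakly non-degenerate symmetric real bilinear forms on $\mathcal V$ that are invariant under multiplication by $i$. On the corresponding open subset $M$ of $\R^2\times\mathcal V$, let $\mathrm U(1)$ act by scalars on $\mathcal V$, and put
\[
 \omega=d\bigl(y_1\,dy_2+\tfrac12a_{y_1}(iv,dv)\bigr),\qquad J(y,v)=\tfrac12a_{y_1}(v,v).
\]
Explicitly,
\[
 \omega\bigl((\alpha,u),(\alpha',u')\bigr)=\alpha_1\alpha_2'-\alpha_2\alpha_1'+a_{y_1}(iu,u')+\tfrac12\bigl(\alpha_1\dot a_{y_1}(iv,u')-\alpha_1'\dot a_{y_1}(iv,u)\bigr).
\]
This formula shows that $J$ is a momentum map. Testing successively against $\partial_{y_2}$, against $\mathcal V$ and against $\partial_{y_1}$ shows that $\omega$ is weakly non-degenerate everywhere.

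At a fixed point, $(\omega,J)$ is itself an MGS normal form. At all other points the action is free and $J$ is a submersion to $\R$, so Lemma~\ref{lem:slice} and the implicit function theorem give an MGS normal form. Finite-dimensional subspaces equal their double symplectic orthogonal. Hence the hypotheses of the first part of Theorem~\ref{thm:DR} hold at $\mu=0$.

\begin{example}[Condition (C2) cannot be dropped]
The idea, as in Marsden's counterexample \cite{Mar}, is to let the form misbehave in higher and higher modes near the origin. Let $\mathcal V$ be the nuclear space of rapidly decreasing sequences, with the $\ell^2$ inner product and the basis $\mathsf e_n$, $n\ge0$. Choose a smooth real function $\chi$ supported in $[-1,1]$ with $\sum_{n\in\mathbb Z}\chi(r-n)^2=1$. For $y>0$, let $\pi_y$ be the orthogonal projection onto the complex line through $\sum_n\chi(y^{-1}-n)\mathsf e_n$. For $y\le0$, put $\pi_y=0$.

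Each $y$-derivative of $\pi_yv$ involves only coordinates with $|n-y^{-1}|\le1$, and its coefficients grow polynomially in $y^{-1}$. So $(y,v)\mapsto\pi_yv$ is smooth on $\R\times\mathcal V$. Put
\[
 a_y(u,v)=\operatorname{Re}\langle(1-2\pi_y)u,v\rangle .
\]
At the origin, (C1) holds with the standard complex structure, and the forms $\omega_x$ are even uniformly bounded for $x$ near $0$. However,
\[
 J^{-1}(0)=\bigl(\R^2\times\{0\}\bigr)\cup\bigl\{(y,v):y_1>0,\ \|v\|^2=2\|\pi_{y_1}v\|^2\bigr\}.
\]
The closure of the free part meets the connected fixed stratum $\R^2$ in the half plane $y_1\ge0$. So the frontier condition fails, also for connected components. The linear model at the origin is the plane $\R^2$, whereas every neighborhood of the origin in the reduced space is infinite-dimensional.
\end{example}

\begin{example}[The homeomorphism cannot be made smooth]
Divide the index set of the complex Banach space $c_0$ into blocks $N_k$ of size $2^k$. Let $(\varepsilon_{mn})_{m,n\in N_k}$ be the symmetric Sylvester--Hadamard matrix. Its entries are $\pm1$, and $2^{-k/2}(\varepsilon_{mn})$ is orthogonal. Define
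\[
 \langle u,v\rangle=\sum_k4^{-k}\sum_{n\in N_k}\operatorname{Re}u_n\bar v_n,\qquad
 \beta(u,v)=\sum_k4^{-k}\,2^{-k/2}\sum_{m,n\in N_k}\varepsilon_{mn}\operatorname{Re}u_m\bar v_n .
\]
Then $|\beta(u,v)|\le\|u\|\|v\|$. On $\mathcal V=c_0\oplus c_0$, put
\[
 a_y=\bigl(\langle\cdot,\cdot\rangle+y\beta\bigr)\oplus\bigl(-\langle\cdot,\cdot\rangle\bigr),\qquad |y|<1 .
\]
The normal form at the origin is controlled, with $I$ standard on $\R^2$ and equal to $i\oplus(-i)$ on $\mathcal V$. The space $E$ is smoothly paracompact, so all of Theorem~\ref{thm:normal} applies.

Suppose that an equivariant local diffeomorphism fixing $0$ maps $J^{-1}(0)$ into $Q^{-1}(0)$. It preserves the fixed plane. Its derivative at the fixed point $((y,0),0)$ restricts to an automorphism $L_y$ of $\mathcal V$ that maps the null cone of $a_y$ into that of $a_0$. A quadratic form that vanishes on the null cone of an indefinite quadratic form is a multiple of the latter. So
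\[
 a_0(L_y\cdot,L_y\cdot)=\lambda(y)\,a_y
\]
with $\lambda$ smooth and $\lambda(0)\ne0$. Differentiating at $y=0$ gives
\[
 \dot a_0(u,v)=a_0(\Gamma u,v)+a_0(u,\Gamma v),\qquad \Gamma=L_0^{-1}\dot L_0-\frac{\dot\lambda(0)}{2\lambda(0)},
\]
where $\Gamma$ is a bounded operator on the Banach space $\mathcal V$. Let $\Gamma_{mn}$ be the real parts of its matrix entries on the first summand. Then
\[
 2^{-k/2}\varepsilon_{mn}=\Gamma_{mn}+\Gamma_{nm}\qquad\text{for }m,n\in N_k .
\]
The absolute row sums of a bounded operator on $c_0$ are bounded by some constant $C$. Summing absolute values over $N_k\times N_k$ therefore gives $2^{3k/2}\le2^{k+1}C$ for all $k$, which is impossible.

In particular, $\omega$ has no equivariant Darboux chart at the origin, and no MGS normal form there is strong.
\end{example}

\begin{remark}
Our hypothesis is sufficient, but we do not claim that it is necessary. We do not know whether (C2) can be weakened to norm continuity of $x\mapsto\bar\omega_x$, or whether it is enough that $I$ be defined on the Hilbert completion of $E$. We also do not assert that the local homeomorphisms preserve the symplectic forms of the strata.
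\end{remark}

\appendix
\section{Slices, partitions of unity and stratifications}\label{sec:app}

As in \cite{DR}, a \emph{stratification} of a Hausdorff space is a partition into locally closed smooth manifolds, carrying the relative topology, that satisfies the frontier condition. This condition says: if a stratum $\Sigma'$ meets the closure of a different stratum $\Sigma$, then $\Sigma'\subseteq\overline\Sigma$ and $\Sigma\cap\overline{\Sigma'}=\emptyset$. Local finiteness is not required, and it can fail already for linear actions \cite{DRs}.

The first lemma is the slice theorem for linear actions of compact groups \cite{DRs}, with a prescribed complement and an additional estimate.

\begin{lemma}\label{lem:slice}
Let $H$ act smoothly and linearly on the Fr\'echet space $E$. Let $K=H_{x_0}$, and let $\m$ be a $K$-invariant complement of $\kk$. Let $\ell:E\to\R^{\dim\m}$ be a continuous linear map whose kernel $E'$ is a $K$-invariant complement of $\m x_0$. For every sufficiently small convex $K$-invariant open neighborhood $S$ of $x_0$ in $x_0+E'$, the map $H\times_KS\to E$ is a diffeomorphism onto an open set.

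Near $S$, write $x=e^{\zeta(x)}s(x)$ with $\zeta(x)\in\m$ small and $s(x)\in S$. If $\ell$ is bounded for a continuous invariant norm $\|\cdot\|$, then $|d\zeta(w)|+\|ds(w)\|\le C\|w\|$ locally.
\end{lemma}
\begin{proof}
Apply the implicit function theorem with finite-dimensional unknown \cite{Glo} to the equation $\ell(e^{-\zeta}x-x_0)=0$. It shows that $(\zeta,s)\mapsto e^\zeta s$ is a diffeomorphism near $(0,x_0)$. If $S$ is small and $hS$ meets $S$, then $h$ is close to $K$ by compactness. So $h=e^\zeta k$ with $\zeta\in\m$ small and $k\in K$, and injectivity forces $\zeta=0$. This proves the first claim.

Implicit differentiation gives $|d\zeta(w)|\le C|\ell(e^{-\zeta}w)|\le C'\|w\|$. The bound on $ds$ follows from $s=e^{-\zeta}x$.
\end{proof}

\begin{lemma}\label{lem:pu}
Every cover of an invariant open set $O\subseteq E\times\R$ by invariant open sets $O_\alpha$ has a subordinate, locally finite, invariant regular partition of unity.
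\end{lemma}
\begin{proof}
Since $H$ is compact, averaging preserves regularity, local finiteness and subordination. So we may ignore invariance. The smoothly paracompact case then holds by definition.

In general, let $q_1\le q_2\le\cdots$ be seminorms defining the topology of $E\times\R$. Let $G_n$ be the union of the $q_n$-interiors of the $O_\alpha$. These sets increase and cover $O$. The pseudometric space $(G_n,q_n)$ has a locally Lipschitz partition of unity $(\varphi_{n,\alpha})_\alpha$ subordinate to those interiors. Put
\[
 f_n=\min\bigl\{1,\ \max\{0,\ n\operatorname{dist}_{q_n}(\cdot,(E\times\R)\setminus G_n)-1\}\bigr\}.
\]
Then $f_n$ is supported in $G_n$, and near each point of $O$ some $f_n$ is identically $1$. Hence the functions $\varphi_{n,\alpha}\,f_n\prod_{j<n}(1-f_j)$ form the required partition.
\end{proof}

\end{document}
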